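\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

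\title[Polynomial estimates for dimension polynomials]{Polynomial estimates for the coefficients of \\ differential dimension polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05, 14Q20}
\keywords{Kolchin polynomial, typical differential dimension, characteristic sets, generic coordinates}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a system of algebraic differential equations of order at most $r$, in $n$ unknowns and $m$ commuting derivations, in characteristic zero. We prove that \emph{every} prime component of $\Sigma$ of differential type $\tau<m$ has typical differential dimension at most $(5nr)^{3^{m-\tau-1}}$. This bound is polynomial in $n$ and $r$, depends on $m$ only through the codimension $m-\tau$, and does not involve the degree. We give bounds of the same kind for all the coefficients of the Kolchin polynomial and for the order of a characteristic set. These replace the Ackermann-type bounds of Le\'on S\'anchez and answer a question of Kondratieva. The proof rests on a new criterion for prolonging a nonlinear system, which holds after a generic nonlinear change of the independent variables.
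\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

B\'ezout's theorem bounds the leading coefficient of a Hilbert polynomial in terms of the degrees of the defining equations. In differential algebra, the Hilbert polynomial is replaced by the Kolchin polynomial and the degree by the order. Let $(K,\Delta=\{\delta_1,\dots,\delta_m\})$ be a differential field of characteristic zero, and let $\cP$ be a prime differential ideal of $K\{x_1,\dots,x_n\}$. For large $s$, the derivatives of order at most $s$ of a generic point of $\cP$ generate an extension of $K$ of transcendence degree $\omega_\cP(s)$, where
$$\omega_\cP(t)=\sum_{i=0}^m a_i\binom{t+i}{i},\qquad a_i\in\mathbb Z,$$
is the \emph{Kolchin polynomial} of $\cP$ \cite[Chapter II]{Kolchin}. Its degree $\tau$ is the \emph{differential type}, $a_\tau$ is the \emph{typical differential dimension}, and we call $m-\tau$ the \emph{codimension}. (If $\omega_\cP=0$ we put $\tau=0$.)

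\begin{example}\label{introex}
By \cite{Kon1}, the linear system
$$\delta_1^rx_1=0,\qquad \delta_2^rx_i=\delta_1^rx_{i+1}\quad (1\leq i<n),\qquad \delta_2^rx_n=0$$
has codimension two and typical differential dimension $\binom{n+1}{2}r^2$.
\end{example}

Suppose that $\cP$ is a prime component of a system $\Sigma$ of order at most $r$; that is, $\cP$ is minimal among the prime differential ideals containing $\Sigma$. Kolchin proved that $a_\tau\leq n$ in codimension zero and $a_\tau\leq nr$ in codimension one \cite[Chapter IV, \S17]{Kolchin}. Le\'on S\'anchez \cite{LS} showed that in every codimension $a_\tau$, and indeed each $|a_i|$, is bounded by a computable function of $r$, $m$ and $n$. His bounds, like the bound of \cite{GO} for the order of a characteristic set, are built from the Ackermann function. They are exponential in $n$ for $m=2$, and exponential in $r$ already for $m=3$ and $n=1$.

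Much more is known for \emph{linear} systems. Over fields of rational functions, Grigoriev \cite{Gri} proved that
$$a_\tau\leq n(4m^2nr)^{4^{m-\tau-1}\cdot 2(m-\tau)},$$
and Chistov and Grigoriev \cite{CG} gave a doubly exponential bound for the order of a characteristic set. Kondratieva obtained $a_{m-2}\leq 2^{2m+2}(nr)^2$ for linear systems of codimension two \cite{Kon1}, and the bound $O(r^{2^{c-1}})$ for graded ideals of differential operators of codimension $c$ \cite{Kon2}. She records the following as an open problem in \cite[\S1]{Kon1}; see also \cite{Kon3}.

\begin{question}\label{introquestion}
Does the typical differential dimension of the components of a \emph{nonlinear} system admit a doubly exponential bound?
\end{question}

Linearization does not settle this. A component need not be generically reduced, and the linearized system may then have a larger differential type than the component. Nor is it enough to study the largest components, since $\cP$ may be a small singular component of a system with many other solutions.

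The goal of this paper is to answer Question \ref{introquestion} positively, with no hypothesis on the system or on the component.

\begin{theorem}\label{intromain}
Let $\Sigma\subset K\{x_1,\dots,x_n\}$ have order at most $r$, where $r\geq1$, and let $\cP$ be any prime component of $\Sigma$.
\begin{enumerate}
\item If $\cP$ has codimension $c=m-\tau\geq 1$, then
$$a_\tau\;\leq\;\sqrt r\,\bigl(5n\sqrt r\,\bigr)^{3^{c-1}}\;\leq\;(5nr)^{3^{c-1}}.$$
\item For $j=1,\dots,m$ we have $|a_m|+|a_{m-1}|+\cdots+|a_{m-j}|\leq(5nr)^{6^j}$.
\item A characteristic set of $\cP$ for an orderly ranking has order at most $(5nr)^{6^m}$.
\end{enumerate}
\end{theorem}

For given $c$ and $j$, the bounds in (1) and (2) are independent of the number of derivations. The bound in (1) is smaller than Grigoriev's bound for linear systems, and in codimension two it has the optimal growth $r^2$. The doubly exponential dependence on $m$ in (3) is unavoidable, as it already occurs for Gr\"obner bases of polynomial ideals \cite{MM}. We do not claim that the exponent $3^{c-1}$ is optimal; see Section \ref{compu}.

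The method of \cite{Pierce,GO,LS} is to take all the equations of $\cP$ up to some total order, and to increase that order until no integrability condition is outstanding. We use instead the equations supported in a box $[0,k_1]\times\cdots\times[0,k_m]$ with rapidly increasing sides, and we do so in generic coordinates. An equation can then be differentiated with respect to the choice of coordinates, much as in the proof that generic initial ideals are Borel-fixed. As the coordinate changes are nonlinear, this gives a large supply of new equations. Arguments going back to Kashiwara and to G\'erard and Levelt \cite{GL} show that they can be solved algebraically for the derivatives just outside the box.

These tools are set up in Section \ref{pre}. In Section \ref{struct} we show that, under a simple numerical condition on the box, its equations extend to an explicit prime differential ideal \emph{contained in $\cP$}. This containment is what allows us to treat every component. In Section \ref{typical} we find a small box satisfying the condition and prove (1). Parts (2) and (3) are deduced in Section \ref{coeff} by a method of Dub\'e \cite{Dube}, and Section \ref{compu} discusses small codimension.

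\section{Notation and preliminaries}\label{pre}

For a multi-index $\alpha$ we write $|\alpha|$ for the sum of its entries, and $\be_i$ denotes the $i$-th unit vector. Throughout, $\cP$ is a prime differential ideal of $K\{x\}$, where $x=(x_1,\dots,x_n)$. It is not assumed to be a component until Section \ref{typical}.

\subsection{Conormal spaces}
Let $F[X]$ be a polynomial ring, in any set of variables, over a field $F$ of characteristic zero. For a prime ideal $\q$ with residue field $\F$, let $\cN(\q)$ be the $\F$-span of the differentials $df$, for $f\in\q$, in $\bigoplus_{v\in X}\F\,dv$. Since all field extensions in sight are separable, we have the following; see \cite[\S\S25--26]{Mat}.

\begin{fact}\label{conormal}
The map $f\mapsto df$ induces an isomorphism $\q\otimes_{F[X]}\F\cong\cN(\q)$, and $\cN(\q)$ is the kernel of $\bigoplus_{v\in X}\F\,dv\to\Omega_{\F/F}$. If $X'\subseteq X$, the elements of $\cN(\q)$ involving only the $dv$ with $v\in X'$ are spanned by the $df$ with $f\in\q\cap F[X']$.
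\end{fact}

A derivation $\dd$ of $F[X]$ that preserves $F$ and $\q$, and sends variables to variables, acts by $\dd(c\,dv)=\dd(c)\,dv+c\,d(\dd v)$. We then have $\dd(df)=d(\dd f)$, so $\dd$ preserves $\cN(\q)$.

\subsection{Generic coordinates}
Let $z=(z_1,\dots,z_m)$ be new differential indeterminates, and put
$$K'=K\langle z\rangle,\qquad R=K'\{x\},\qquad \p=\cP R.$$
As $K'/K$ is purely transcendental, $\p$ is a prime differential ideal, $\p\cap K\{x\}=\cP$, and $\omega_\p=\omega_\cP$. We write $L$ for the fraction field of $R/\p$, and $b$ for the image of $x$ in $L^n$.

The matrix $(\delta_iz_j)$ is invertible. So there are unique $K'$-linear combinations $\dd_1,\dots,\dd_m$ of the $\delta_i$ with $\dd_iz_i=1$ and $\dd_iz_j=0$ for $i\neq j$. For the same reason,
\begin{equation}\label{kills}
\text{a $K'$-linear combination of $\delta_1,\dots,\delta_m$ that kills $z_1,\dots,z_m$ is zero.}
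\end{equation}
In particular the $\dd_i$ commute. The ring $R$ is the polynomial ring over $K'$ in the variables $\dd^\alpha x_\nu$. The $\dd_i$ and the $\delta_i$ define the same differential ideals and the same notion of order. The \emph{$\dd_j$-order} of $\dd^\alpha x_\nu$ is $\alpha_j$, and that of a polynomial is the maximum over its variables.

The next lemma expresses that the coordinates can be varied.

\begin{lemma}\label{vary}
Let $1\leq l\leq m$ and $\phi\in\Q[z]$. There is a derivation $\theta_{l,\phi}$ of $R$ that preserves $K'$ and $\p$, commutes with $\dd_1,\dots,\dd_m$, and satisfies
$$\theta_{l,\phi}(\dd^\alpha x_\nu)=\dd^\alpha(\phi\,\dd_lx_\nu)\quad\text{for all $\alpha$ and $\nu$.}$$
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the derivation of $R$ that vanishes on $K\{x\}$ and satisfies $\varepsilon(\delta^\alpha z_l)=-\delta^\alpha\phi$ and $\varepsilon(\delta^\alpha z_i)=0$ for $i\neq l$. It commutes with $\Delta$, and it preserves $K'$ and $\p=\cP R$. Put $\theta_{l,\phi}=\varepsilon+\phi\,\dd_l$. This derivation kills every $z_i$. The commutator $[\theta_{l,\phi},\dd_j]$ is therefore a $K'$-linear combination of the $\delta_i$ that kills $z$, and it vanishes by \eqref{kills}. The formula follows, since $\theta_{l,\phi}(x_\nu)=\phi\,\dd_lx_\nu$.
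\end{proof}

Let $D=L[\dd_1,\dots,\dd_m]=L[\delta_1,\dots,\delta_m]$ be the ring of linear differential operators, and let $M=\Omega_{L/K'}=D^n/\cN(\p)$. Let $M_s\subseteq M$ be the $L$-span of the $d(\dd^\alpha b_\nu)$ with $|\alpha|\leq s$. Then $\dim_LM_s=\omega_\cP(s)$ for large $s$. For $1\leq j\leq m$ put
$$D_j=L[\dd_{j+1},\dots,\dd_m].$$
This is an Ore domain, so $D_j$-modules have a rank. The following lemma is a variant of Kolchin's description of $a_\tau$ by generic derivations \cite[Chapter II, \S13]{Kolchin}.

\begin{lemma}\label{rank}
For all large $s$,
$$\rank_{D_j}(D_jM_s)=\sum_{i=0}^ja_{m-j+i}\binom{s+i}{i}.$$
\end{lemma}

\begin{proof}
Let $p=m-j$, and let $L_0$ be the fraction field of $K\{x\}/\cP$. The graded module $\gr M$ is obtained by extension of scalars from a finitely generated graded module over a polynomial ring over $L_0$. The symbols of $\dd_{j+1},\dots,\dd_m$ are linear forms whose coefficients are algebraically independent over $L_0$. Hence each of them is a nonzerodivisor, in large degrees, on the quotient of $\gr M$ by the preceding ones. So, for large $s$, the degree $s$ part of their Koszul complex on $\gr M$ has no homology in positive homological degree.

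Consider the complexes $C(s)$ with terms $C(s)_i=D_j\otimes_LM_{s-i}\otimes_\Q\bigwedge^i\Q^p$, and with the Koszul differential formed from the commuting maps
$$P\otimes v\longmapsto P\dd_h\otimes v-P\otimes\dd_hv\qquad (h>j).$$
Their union is the Spencer resolution of the $D_j$-module $M$ (cf.\ \cite[\S1.5]{HTT}). Up to sign, $C(s)/C(s-1)$ is $D_j$ tensored with the degree $s$ part of the Koszul complex above. So, for large $s$, the map $H_i(C(s-1))\to H_i(C(s))$ is injective for every $i\geq0$. Therefore $C(s)$ is a resolution of $D_jM_s$ for large $s$. The rank of $D_jM_s$ is then $\sum_i(-1)^i\binom pi\omega_\cP(s-i)$, which is the stated polynomial.
\end{proof}

\subsection{A lemma on affine forms}
Let $\F$ be a field of characteristic zero with commuting derivations $\dd_j,\dots,\dd_m$, and let $w_1,\dots,w_g$ be differential indeterminates, with $g\geq 1$. An \emph{affine form} is a differential polynomial of degree at most one, and $\lin$ denotes its homogeneous linear part. A form has \emph{order zero} if it involves no proper derivative of any $w_\nu$. For $j\leq i\leq m$, define an $\F$-linear operator $T_i$ on linear forms by
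$$T_i(\dd^\gamma w_\nu)=\gamma_i\,\dd^{\gamma-\be_i}w_\nu.$$
We have $[T_i,\dd_i]=1$, and $[T_i,\dd_h]=0$ for $h\neq i$.

The first step in the next proof is the usual argument for Kashiwara's equivalence \cite[\S1.6]{HTT}. The second is a form of the saturation of lattices of G\'erard and Levelt \cite{GL}. What matters is that only $g$ differentiations are needed, however large the order of the forms may be.

\begin{lemma}\label{technical}
Let $U\subseteq H$ be $\F$-spaces of affine forms such that
\begin{enumerate}
\item[(a)] $H\cap\F=0$, and $\dd_j^sU\subseteq H$ for $0\leq s\leq g$;
\item[(b)] $U$ is stable under $\dd_{j+1},\dots,\dd_m$, and its elements have bounded $\dd_j$-order;
\item[(c)] $\lin U$ is stable under $T_j,\dots,T_m$.
\end{enumerate}
Then every element of $U$ is a sum of derivatives of elements of $H$ of order zero.
\end{lemma}

\begin{proof}
By (a), each $y\in\lin H$ is the linear part of a unique $\widehat y\in H$. Let $W$ be the space of linear forms in the variables $\dd_j^sw_\nu$ alone, and put $Y_0=W\cap\lin U$.

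\smallskip
\noindent\underline{Step 1.} Let $u\in\lin U$. By induction on the order, we can write $u=\sum\dd^\gamma u_\gamma$ with $u_\gamma\in W$, where $\dd^\gamma$ involves only $\dd_{j+1},\dots,\dd_m$. For $i>j$ we have $T_i\dd^\gamma u_\gamma=\gamma_i\dd^{\gamma-\be_i}u_\gamma$. So the summands lie in distinct joint eigenspaces of the $\Q$-linear operators $\dd_iT_i$, $i>j$. These operators preserve $\lin U$, and hence each summand lies in $\lin U$. Applying the $T_i$, we get $u_\gamma\in Y_0$. Moreover $\widehat u=\sum\dd^\gamma\widehat{u_\gamma}$, because both sides lie in $U$ and have the same linear part. It is thus enough to treat $\widehat u$ for $u\in Y_0$.

\smallskip
\noindent\underline{Step 2.} Write $\dd=\dd_j$, $T=T_j$ and $E=\dd T$, and define $Y_{s+1}=Y_s+EY_s$. We have
$$E(cy)=c\,Ey+\dd(c)\,Ty\quad(c\in\F),\qquad TE=ET+T.$$
It follows by induction that $Y_s$ is a $T$-stable $\F$-subspace of $W$, and that
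\begin{equation}\label{inside}
Y_s\subseteq\lin(U+\dd U+\cdots+\dd^sU).
\end{equation}
As $E$ does not raise the order, $Y=\bigcup_sY_s$ has finite dimension. The kernel of $T$ on $W$ has dimension $g$, so $\dim Y/TY\leq g$. By the two identities above, $E$ induces an $\F$-linear operator on $Y/TY$, and the iterated images of $Y_0$ span this space. The Cayley--Hamilton theorem gives $Y=Y_{g-1}+TY$. Since $T$ is nilpotent on $Y$ and preserves $Y_{g-1}$, we conclude that $Y=Y_{g-1}$.

\smallskip
\noindent\underline{Step 3.} By \eqref{inside} and (a), for every $y\in Y$ we have $\dd\widehat y\in H$, and so $\widehat{\dd y}=\dd\widehat y$. Given $u\in Y_0$, write $u=\sum_s\dd^su_s$ with $u_s$ linear of order zero. As $Y$ is stable under $E$ and $T$, the argument of Step 1 shows that $\dd^iu_s\in Y$ for all $i\leq s$. Therefore $\widehat u=\sum_s\dd^s\widehat{u_s}$, as required.
\end{proof}

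\section{A structural result for prime differential ideals}\label{struct}

Fix $\bk=(k_1,\dots,k_m)\in\N^m$. For $1\leq j\leq m+1$ let
$$R_j=K'[\dd^\alpha x_\nu:\ 1\leq\nu\leq n,\ \alpha_i\leq k_i\text{ for all }i<j].$$
Thus $R_{m+1}\subset R_m\subset\cdots\subset R_1=R$, and $R_j$ is stable under $\dd_j,\dots,\dd_m$. The ring $R_{m+1}$ is the coordinate ring of the box. Put $S=R_{m+1}\setminus\p$, and let $\kappa\subseteq L$ be the fraction field of $R_{m+1}/(\p\cap R_{m+1})$.

For $1\leq l<j\leq m+1$, let $\Phi_{l,j}$ be the set of variables $\dd^\alpha x_\nu$ with
$$\alpha_l=k_l+1,\qquad \alpha_i\leq k_i\ \text{ for } i<j,\ i\neq l,\qquad \alpha_i=0\ \text{ for }i\geq j.$$
These lie just outside one face of the box. Let $\cA_{l,j}$ be the $\kappa$-space of polynomials of degree at most one in $\kappa[\Phi_{l,j}]$ that vanish at $b$. It contains no nonzero element of $\kappa$, so its members are determined by their linear parts. We abbreviate
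$$\Phi_j=\Phi_{j,j+1},\qquad\cA_j=\cA_{j,j+1},\qquad\rho_j=\dim_\kappa\cA_j,$$
and we write $\kappa(\bk)$, $\cA_j(\bk)$, $\rho_j(\bk)$ when $\bk$ varies. The variables in $\Phi_j$ are indexed by the tuples $(\nu,\alpha_1,\dots,\alpha_{j-1})$. This index set does not depend on $k_j$, and we regard the linear part of an element of $\cA_j$ as a vector indexed by it.

\begin{lemma}\label{monotone}
We have $\lin\cA_j(\bk)\subseteq\lin\cA_j(\bk+\be_j)$. Consequently
$$0\leq\rho_j(\bk)\leq\rho_j(\bk+\be_j)\leq n\prod_{i<j}(k_i+1).$$
\end{lemma}

\begin{proof}
Apply $\dd_j$ to a relation $\sum_{v\in\Phi_j}c_v\,v(b)+c_0=0$ over $\kappa(\bk)$. We obtain $\sum c_v\,(\dd_jv)(b)+c_0'=0$, where $c_0'=\sum\dd_j(c_v)\,v(b)+\dd_jc_0$ lies in $\kappa(\bk+\be_j)$.
\end{proof}

\begin{definition}
We call $\bk$ \emph{stable} if for each $j=2,\dots,m$ there is an integer $g_j$ such that
$$\max_{l<j}|\Phi_{l,j}|\leq g_j<k_j\qquad\text{and}\qquad\rho_j(\bk)=\rho_j\bigl(\bk-(g_j+1)\be_j\bigr).$$
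\end{definition}

\begin{theorem}\label{structure}
Suppose that $\bk$ is stable. Then there is a prime differential ideal $\q\subseteq\p$ of $R$, with $\q\cap R_{m+1}=\p\cap R_{m+1}$, that has the following properties.
\begin{enumerate}
\item As a differential ideal, $S^{-1}\q$ is generated by elements of the rings $R_{m+1}[\Phi_j]$, for $1\leq j\leq m$.
\item There are subsets $\Psi_j\subseteq\Phi_j$ such that $S^{-1}(R/\q)$ is the polynomial ring over $\kappa$ in the variables
$$\dd_j^{\gamma_j}\cdots\dd_m^{\gamma_m}u\qquad(1\leq j\leq m,\ u\in\Psi_j,\ \gamma_j,\dots,\gamma_m\in\N).$$
\end{enumerate}
\end{theorem}

\begin{proof}
For $1\leq l\leq m$, let $\Theta_l$ consist of $\dd_l$ and the derivations $\theta_{l,\phi}$ of Lemma \ref{vary} with $\phi\in\Q[z_{l+1},\dots,z_m]$. All of these preserve $K'$ and $\p$, and commute with the $\dd_i$. Suppose that $l<j$, $\theta\in\Theta_l$ and $f\in R_j$. By the Leibniz rule, $\theta f$ is a polynomial of degree at most one, with coefficients in $R_j$, in the variables $\dd_j^{\gamma_j}\cdots\dd_m^{\gamma_m}w$ with $w\in\Phi_{l,j}$. For $\theta=\theta_{l,\phi}$ its linear part is
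\begin{equation}\label{linpart}
\sum_{\nu}\ \sum_{\alpha:\ \alpha_l=k_l}\frac{\dd f}{\dd(\dd^\alpha x_\nu)}\;\dd^\alpha(\phi\,\dd_lx_\nu).
\end{equation}
For $\theta=\dd_l$ the linear part is \eqref{linpart} with $\phi=1$.

By descending induction on $j$, we construct prime ideals $\q_j\subseteq\p\cap R_j$ of $R_j$. They will be stable under $\dd_j,\dots,\dd_m$ and satisfy $\q_j\cap R_{j+1}=\q_{j+1}$. Let $\F_j$ be the residue field of $\q_j$. Reducing the coefficients of $\theta f$ modulo $\q_j$ gives an affine form $[\theta f]$ over $\F_j$ in the differential indeterminates $\Phi_{l,j}$. We require in addition:
\begin{enumerate}
\item[($\dagger_j$)] for all $l<j$, $\theta\in\Theta_l$ and $f\in\q_j$, we have $[\theta f]\in\F_j[\dd_j,\dots,\dd_m]\,\cA_{l,j}$.
\end{enumerate}
We start with $\q_{m+1}=\p\cap R_{m+1}$, so that $\F_{m+1}=\kappa$. Condition ($\dagger_{m+1}$) holds because $\theta f\in\p$. Now let $j\leq m$, and assume that $\q_{j+1}$ has been constructed.

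\medskip
\noindent\underline{Step 1: construction of $\q_j$.}
Take a basis of $\cA_j$ in reduced echelon form, and lift its coefficients to $S^{-1}R_{m+1}$. We obtain a subset $\Psi_j\subseteq\Phi_j$ and elements
$$f_v=v-\sum_{u\in\Psi_j}c_{v,u}\,u-c_v\ \in\ S^{-1}\p\qquad(v\in\Phi_j\setminus\Psi_j).$$
In this step, $\dd^\gamma$ ranges over the monomials in $\dd_j,\dots,\dd_m$. The ring $R_j$ is the polynomial ring over $R_{j+1}$ in the $\dd^\gamma w$ with $w\in\Phi_j$. Let $\q_j$ be the contraction to $R_j$ of the ideal of $S^{-1}R_j$ generated by $\q_{j+1}$ and all the $\dd^\gamma f_v$. Clearly $\q_j\subseteq\p$.

The $\dd_j$-order of $\dd^\gamma f_v$ is that of $\dd^\gamma v$. The only variables of this $\dd_j$-order in $\dd^\gamma f_v-\dd^\gamma v$ are derivatives of elements of $\Psi_j$. So replacing each $\dd^\gamma v$ by $\dd^\gamma f_v$ is a triangular change of variables, which respects the filtration by $\dd_j$-order. It follows that $\q_j$ is prime, that $\q_j\cap R_{j+1}=\q_{j+1}$, and that
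\begin{equation}\label{polyring}
S^{-1}(R_j/\q_j)=S^{-1}(R_{j+1}/\q_{j+1})\,[\dd^\gamma u:u\in\Psi_j]
\end{equation}
is a polynomial ring. It also follows that, for $s>k_j$, the part of $S^{-1}\q_j$ of $\dd_j$-order at most $s$ is generated by $\q_{j+1}$ and the $\dd^\gamma f_v$ of $\dd_j$-order at most $s$.

To see that $\q_j$ is stable under $\dd_j,\dots,\dd_m$, we only have to check that $\dd_jf\in\q_j$ for $f\in\q_{j+1}$. Apply ($\dagger_{j+1}$) with $l=j$ and $\theta=\dd_j$. It says that $[\dd_jf]$ is an $\F_{j+1}$-linear combination of the reductions of the $\dd^\gamma f_v$ with $\gamma_j=0$. Hence $\dd_jf$ has image zero in $\F_j$.

It remains to prove ($\dagger_j$). This is vacuous for $j=1$, so assume $j\geq2$ and put $h=k_j-g_j$.

\medskip
\noindent\underline{Step 2: reduction to $\dd_j$-order at most $h$.}
Let $\cN_s\subseteq\cN(\q_j)$ be the subspace involving only differentials of variables of $\dd_j$-order at most $s$. The \emph{top part} of an element of $\cN_s$ is the sum of its terms of $\dd_j$-order exactly $s$. We view it in the free $\F_j[\dd_{j+1},\dots,\dd_m]$-module with basis indexed by the tuples $(\nu,\alpha_1,\dots,\alpha_{j-1})$. The top parts form a submodule $G_s$. Applying $\dd_j$ does not change the top part, so $G_s\subseteq G_{s+1}$. By Step 1 and Fact \ref{conormal}, for $s>k_j$ the module $G_s$ is generated by $\lin\cA_j(\bk)$.

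Let $\bk'=\bk-(g_j+1)\be_j$. After clearing denominators, an element of $\cA_j(\bk')$ lifts to a polynomial in $\p\cap R_{m+1}\subseteq\q_j$ of $\dd_j$-order $h$. The top part of its differential is the linear part of the element. Thus $\lin\cA_j(\bk')\subseteq G_h$. By Lemma \ref{monotone} and stability, $\lin\cA_j(\bk')$ spans $\lin\cA_j(\bk)$ over $\kappa$. Therefore $G_s=G_h$ for all $s\geq h$, and induction on $s$ gives
$$\cN(\q_j)=\sum_{s\geq0}\dd_j^s\,\cN_h.$$

Fix $l<j$ and $\theta\in\Theta_l$. On $\q_j$ the map $f\mapsto[\theta f]$ is $R_j$-linear, and it commutes with $\dd_j,\dots,\dd_m$. By Fact \ref{conormal}, it induces an $\F_j[\dd_j,\dots,\dd_m]$-linear map on $\cN(\q_j)$. By the same fact, $\cN_h$ is spanned by differentials of elements of $\q_j$ of $\dd_j$-order at most $h$. So it suffices to prove ($\dagger_j$) for such elements.

\medskip
\noindent\underline{Step 3: application of Lemma \ref{technical}.}
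Fix $l<j$. Let $U$ be the $\F_j$-span of the forms $[\theta f]$, where $\theta\in\Theta_l$ and $f\in\q_j$ has $\dd_j$-order at most $h$. Let
$$H=\F_j[\dd_{j+1},\dots,\dd_m]\,\cA_{l,j+1}.$$
Since $\Phi_{l,j+1}=\{\dd_j^sw:w\in\Phi_{l,j},\ s\leq k_j\}$, both are spaces of affine forms in the differential indeterminates $\Phi_{l,j}$. There are at most $g_j$ of these indeterminates.

Choose a basis $(\lambda_v)$ of $\cA_{l,j+1}$ in reduced echelon form, where $v$ is the pivot variable of $\lambda_v$. Then $H$ is spanned by the $\dd^\gamma\lambda_v$, with $\dd^\gamma$ a monomial in $\dd_{j+1},\dots,\dd_m$. The variable $\dd^\gamma v$ occurs in $\dd^\gamma\lambda_v$ and in no other of these forms. So an element of $H$ involving only the variables $\Phi_{l,j+1}$ lies in $\F_j\otimes_\kappa\cA_{l,j+1}$. In particular $H\cap\F_j=0$, and the elements of $H$ of order zero lie in $\F_j\otimes_\kappa\cA_{l,j}$.

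If $f\in\q_j$ has $\dd_j$-order at most $h$, and $s\leq g_j$, then $\dd_j^sf\in\q_j\cap R_{j+1}=\q_{j+1}$. By ($\dagger_{j+1}$) we get $\dd_j^s[\theta f]=[\theta\,\dd_j^sf]\in H$. With the Leibniz rule, this gives hypothesis (a) of Lemma \ref{technical}. Hypothesis (b) is clear. For (c), let $i\geq j$. Then $i>l$, so $\theta_{l,z_i\phi}\in\Theta_l$ whenever $\theta_{l,\phi}\in\Theta_l$. Moreover,
$$\dd^\alpha(z_i\phi\,\dd_lx_\nu)-z_i\,\dd^\alpha(\phi\,\dd_lx_\nu)=\alpha_i\,\dd^{\alpha-\be_i}(\phi\,\dd_lx_\nu)=T_i\,\dd^\alpha(\phi\,\dd_lx_\nu).$$
By \eqref{linpart} we obtain
$$T_i\lin[\theta_{l,\phi}f]=\lin[\theta_{l,z_i\phi}f]-z_i\lin[\theta_{l,\phi}f]\ \in\ \lin U,$$
which is (c).

Lemma \ref{technical} now shows that $U\subseteq\F_j[\dd_j,\dots,\dd_m]\,\cA_{l,j}$. By Step 2, this proves ($\dagger_j$) and completes the induction.

\medskip
Finally, take $\q=\q_1$. Property (1) holds by construction, after clearing the denominators of the $f_v$. Property (2) follows from \eqref{polyring}.
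\end{proof}

\section{The main estimate for typical differential dimension}\label{typical}

We first show that a stable box of moderate size always exists. Given $r\geq1$, define integers $B_j=B_j(r,n)$, all divisible by $r+1$, by
$$B_1=n(r+1),\qquad B_j=\frac{2^{j+1}B_{j-1}^3}{r+1}\quad(j\geq2).$$
An induction gives the equality below. The inequality follows from $r+1\leq2r$ and $2^{9/4}<5$:
\begin{equation}\label{closed}
B_j=2^{-(2j+5)/4}\sqrt{r+1}\,\bigl(2^{7/4}n\sqrt{r+1}\,\bigr)^{3^{j-1}}\leq\tfrac12\sqrt r\,\bigl(5n\sqrt r\,\bigr)^{3^{j-1}}.
\end{equation}

\begin{proposition}\label{exists}
There is a stable $\bk\in\N^m$ such that, for $j=1,\dots,m$,
$$k_j\geq r\qquad\text{and}\qquad n\prod_{i\leq j}(k_i+1)\leq B_j.$$
\end{proposition}

\begin{proof}
For $j\geq2$ put $g_j=B_{j-1}/(r+1)$ and $t_j=2^{j-1}B_{j-1}$, and let
$$I_j=\{r+(g_j+1)i:\ 1\leq i\leq t_j\}.$$
Consider the tuples $\bk\in\{r\}\times I_2\times\cdots\times I_m$. For $j\geq2$ they satisfy
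$$k_j+1\leq r+1+2g_jt_j\leq4g_jt_j=B_j/B_{j-1}.$$
So they all satisfy the inequalities in the statement. Also, for $l<j$,
$$|\Phi_{l,j}|=\frac{n\prod_{i<j}(k_i+1)}{k_l+1}\leq g_j<k_j.$$

Fix $j\geq2$ and all the entries of $\bk$ other than $k_j$. By Lemma \ref{monotone}, $\rho_j$ is a nondecreasing function of $k_j$ with values in $\{0,\dots,B_{j-1}\}$. So the equality $\rho_j(\bk)=\rho_j(\bk-(g_j+1)\be_j)$ fails for at most $B_{j-1}$ of the $t_j$ values $k_j\in I_j$. The proportion of tuples that are not stable is therefore at most $\sum_{j=2}^m2^{1-j}<1$.
\end{proof}

From now on, $\cP$ is a prime component of a system $\Sigma$ of order at most $r$. We fix $\bk$ as in Proposition \ref{exists}, and let $\q\subseteq\p$ be given by Theorem \ref{structure}. Since every $k_j$ is at least $r$, we have $\Sigma\subseteq\p\cap R_{m+1}\subseteq\q$. So $\q\cap K\{x\}$ is a prime differential ideal between $\Sigma$ and $\cP$, and it equals $\cP$ by minimality. Hence
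\begin{equation}\label{equal}
\q=\p.
\end{equation}

In view of \eqref{closed}, the next theorem gives part (1) of Theorem \ref{intromain}.

\begin{theorem}\label{main}
If $\cP$ has codimension $c=m-\tau\geq1$, then $a_\tau\leq B_c$.
\end{theorem}

\begin{proof}
We use the description of $S^{-1}(R/\p)$ given by \eqref{equal} and Theorem \ref{structure}(2). If $u\in\Psi_j$, then the derivatives of $u(b)$ with respect to $\dd_j,\dots,\dd_m$ are algebraically independent over $K'$, and so $\tau\geq m-j+1$. Thus $\Psi_j$ is empty for $j\leq c$. Consequently $L$ is generated over $K'$ by the $\dd^\alpha b_\nu$ with $\alpha_i\leq k_i$ for all $i\leq c$.

It follows that $M=\Omega_{L/K'}$ is generated as a $D_c$-module by $n\prod_{i\leq c}(k_i+1)\leq B_c$ elements. On the other hand, Lemma \ref{rank} with $j=c$ says that the submodule $D_cM_s$ has rank $a_\tau$ for large $s$. Therefore $a_\tau\leq B_c$.
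\end{proof}

\section{Bounds for all coefficients and for characteristic sets}\label{coeff}

By \eqref{equal} and Theorem \ref{structure}(1), we now control generators of the module $\cN(\p)$. What remains is a problem about linear operators. To keep the bounds independent of $m$, we need to solve it over a division ring. The method is that of Dub\'e \cite{Dube}; related bounds for differential operators are proved in \cite{CG,Kon2}. We include the argument in the form we need.

A \emph{down-set} is a subset of $\N^q$ that is closed downwards for the product order. A \emph{cone} is a set $\mu+\N^Z$, where $\mu\in\N^q$ and $\N^Z$ consists of the tuples supported in $Z\subseteq\{1,\dots,q\}$. Its \emph{degree} is $|\mu|$ and its \emph{codimension} is $q-|Z|$.

\begin{lemma}[Dub\'e]\label{cones}
Every down-set $\cD$ has a finite partition into cones with the following property: for each cone of degree $s>0$ in the partition, there is one of degree $s-1$ whose codimension is no larger.
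\end{lemma}

\begin{proof}
We show in addition that, if $\cD\neq\emptyset$, the cone through $0$ can be taken to have the least codimension among all cones contained in $\cD$. By Dickson's lemma we may argue by Noetherian induction. Assume $\cD\neq\emptyset$, and choose $Z$ of maximal size with $\N^Z\subseteq\cD$. If $\cD=\N^Z$ we are done. Otherwise $\be_i\in\cD$ for some $i\notin Z$. Put
$$\cD_0=\{\mu\in\cD:\mu_i=0\},\qquad\cD_1=\{\mu:\mu+\be_i\in\cD\}.$$
These are down-sets properly contained in $\cD$; for $\cD_1$ this follows from the maximality of $Z$. Their partitions give a partition of $\cD=\cD_0\sqcup(\be_i+\cD_1)$. The cone through $0$ has codimension $q-|Z|$, which is the least possible. So it serves as the required companion of the cones of degree one, and the other cones have companions by induction.
\end{proof}

\begin{proposition}\label{linear}
Let $Q$ be a division ring with $j\geq 1$ commuting derivations, and let $N\subseteq Q[\dd_1,\dots,\dd_j]^n$ be a left submodule generated by elements of order at most $d$. Put $X=n+d$. Write the Hilbert polynomial of the quotient by $N$, for the filtration by order, as $\sum_{i=0}^jh_i\binom{t+i}{i}$. Then
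$$|h_0|+\cdots+|h_j|\leq2X^{2^j}.$$
Moreover, for any orderly ranking, the leaders of $N$ that are not proper derivatives of other leaders have order at most $jX^{2^j}$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_n$ be the standard basis, and let $f_1,\dots,f_p$ be generators of $N$ of order at most $d$. Let $N^s$ be the $Q$-span of the $\dd^\alpha f_i$ with $|\alpha|\leq s-d$. We define two families of down-sets in $\N^j\times\N$. For $1\leq\nu\leq n$, let $\cD_\nu$ consist of the pairs $(\alpha,u)$ such that $\dd^\alpha y_\nu$ is not the leader of an element of $N^{|\alpha|+u}$. For $1\leq i\leq p$, let $\cD_i'$ consist of the pairs $(\alpha,u)$ such that $\dd^\alpha f_i$ is not in the $Q$-span of the $\dd^\beta f_{i'}$ with $(\beta,i')$ below $(\alpha,i)$ in a fixed orderly ranking.

Together, the $\cD_\nu$ have $n\binom{s+j}{j}-\dim_QN^s$ points of degree $s$, and the $\cD_i'$ have $\dim_QN^s$ points of degree $s-d$. Partition all these sets as in Lemma \ref{cones}. For a cone $C$, let $l_C$ be its codimension. Let $s_C$ be its degree, increased by $d$ if $C$ comes from the second family. Then
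\begin{equation}\label{count}
\sum_{C:\ l_C\leq j}\binom{t-s_C+j-l_C}{j-l_C}=n\binom{t+j}{j}.
\end{equation}
We expand the summands by means of the identity
\begin{equation}\label{expand}
\binom{t-s+q}{q}=\sum_{i=0}^q(-1)^i\binom si\binom{t+q-i}{q-i}.
\end{equation}

Let $c_l$ be the number of cones of codimension $l$, and put $e_l=d+c_0+\cdots+c_l$. By Lemma \ref{cones}, a cone of codimension $l$ has $s_C\leq e_l-1$. Comparing coefficients in \eqref{count} gives $c_0=n$, and $c_i\leq\sum_{l<i}c_l(e_l-1)^{i-l}$ for $1\leq i\leq j$. So $e_0=X$. Since $2^l(i-l)\leq2^{i-1}$ for $l<i$, induction on $i$ gives
\begin{equation}\label{recur}
e_i\leq d+\sum_{l<i}c_l\,e_l^{\,i-l}\leq e_{i-1}X^{2^{i-1}}\leq X^{2^i}\qquad(1\leq i\leq j).
\end{equation}

Now $\dd^\alpha y_\nu$ is not a leader of $N$ exactly when $(\alpha,u)\in\cD_\nu$ for all large $u$. The set of such $\alpha$ is therefore partitioned by the projections to $\N^j$ of those cones of $\cD_\nu$ that contain the last direction. Each projection is a cone of the same codimension $l\leq j$, and of some degree $s\leq e_l-1$. It contributes $\binom{t-s+j-l}{j-l}$ to the Hilbert polynomial. By \eqref{expand}, the absolute values of the coefficients of this contribution have sum at most $(s+1)^{j-l}$. Using \eqref{recur}, we get
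$$\sum_i|h_i|\leq c_j+\sum_{l<j}c_l\,e_l^{\,j-l}\leq2X^{2^j}.$$

Finally, let $\dd^\alpha y_\nu$ be a leader that is not a proper derivative of another, and suppose $\alpha_i>0$. Then $\alpha-\be_i$ lies in one of the projected cones $\mu+\N^Z$, while $\alpha$ does not. So $i\notin Z$, and $\alpha_i=\mu_i+1\leq e_j$. Hence $|\alpha|\leq jX^{2^j}$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{intromain}]
By \eqref{equal} and Theorem \ref{structure}(1), the $D$-module $\cN(\p)$ is generated by differentials of elements of the rings $R_{m+1}[\Phi_l]$. Fix $1\leq j\leq m$. These generators have total order at most $d=1+k_1+\cdots+k_j$ in $\dd_1,\dots,\dd_j$. By Proposition \ref{exists} and \eqref{closed},
$$X:=n+d\leq n+\prod_{i\leq j}(k_i+1)\leq2B_j\leq(5nr)^{3^{j-1}}.$$
Thus $X^{2^j}\leq(5nr)^{2\cdot6^{j-1}}$, and both $2X^{2^j}$ and $jX^{2^j}$ are at most $(5nr)^{6^j}$.

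Let $Q$ be the division ring of fractions of $D_j$. The derivations $\dd_1,\dots,\dd_j$ act on the coefficients of the operators in $D_j$, and these actions extend to commuting derivations of $Q$. We have $Q\otimes_{D_j}D=Q[\dd_1,\dots,\dd_j]$. The submodule $Q\otimes_{D_j}\cN(\p)$ of $Q[\dd_1,\dots,\dd_j]^n$ is generated in order at most $d$. Its quotient is $Q\otimes_{D_j}M$, and the part of the quotient of order at most $s$ has dimension $\rank_{D_j}(D_jM_s)$ over $Q$. By Lemma \ref{rank}, the coefficients of its Hilbert polynomial are $a_{m-j},\dots,a_m$. So Proposition \ref{linear} gives (2).

For (3), apply Proposition \ref{linear} with $j=m$, with $Q=L$, and with the original derivations $\delta_1,\dots,\delta_m$. By Fact \ref{conormal}, $d(\delta^\alpha x_\nu)$ is a leader of $\cN(\p)$ if and only if $\delta^\alpha b_\nu$ is algebraic over the field generated by the lower derivatives of $b$. Here it does not matter whether the ground field is $K'$ or $K$. So the condition holds if and only if $\delta^\alpha x_\nu$ is a derivative of a leader of a characteristic set of $\cP$. No leader of a characteristic set is a proper derivative of another. Hence these leaders have order at most $mX^{2^m}\leq(5nr)^{6^m}$.
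\end{proof}

\section{Computations in small codimension}\label{compu}

The first values of the bound in Theorem \ref{main} are
$$B_1=n(r+1),\qquad B_2=8n^3(r+1)^2,\qquad B_3=2^{13}n^9(r+1)^5.$$
In codimension one, Kolchin's bound $nr$ is slightly better, and it is optimal.

\subsection{Codimension two}
Combining Theorem \ref{main} with Example \ref{introex}, we obtain the following.

\begin{corollary}\label{two}
Let $m\geq2$ and $r\geq 1$. The largest typical differential dimension of a prime component of codimension two of a system of order at most $r$ in $n$ unknowns lies between $\binom{n+1}{2}r^2$ and $8n^3(r+1)^2$.
\end{corollary}

For $m=2$, Le\'on S\'anchez proved the upper bound $\frac{4^n-1}{3}r^2$, and asked whether it is optimal for $n\geq2$ \cite[\S6]{LS}. His bound is the smaller one when $n$ is small. Corollary \ref{two} shows that it is not optimal for any $n\geq8$, and that the true growth in $n$ is polynomial.

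\subsection{Three derivations}
For $m=3$ and $n=1$, the bounds of \cite[\S6]{LS} grow like $2^r$ when $\tau=1$ and like $4^r$ when $\tau=0$. Theorem \ref{main} gives, respectively,
$$a_1\leq8(r+1)^2\qquad\text{and}\qquad a_0\leq2^{13}(r+1)^5.$$

\medskip

The number $3$ in our exponent arises as follows. The side $k_j$ has to accommodate up to $B_{j-1}$ jumps of $\rho_j$, and after each jump Lemma \ref{technical} asks for $g_j$ further steps. If a bounded number of steps were enough, the recursion for $B_j$ would be quadratic. It would then give the exponent $2^{c-1}$ that Kondratieva \cite{Kon2} obtains for graded ideals of linear operators. We have not been able to remove the factor $g_j$, and so we leave the following open.

\begin{question}
Is there, for each $c\geq2$, a constant $C_c$ such that every prime component of codimension $c$ satisfies $a_\tau\leq C_c\,(nr)^{2^{c-1}}$? Is Example \ref{introex} extremal for $c=2$?
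\end{question}

\end{document}
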